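\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumptionalt}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theassumptionalt{#1}\assumptionalt}{\endassumptionalt}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\stably}{\xrightarrow{stably}}
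\newcommand{\inP}{\xrightarrow{\PP}}

\begin{document}

\title{A short proof of the central limit theorems\\ for diffusivity estimation under multiplicative noise\\ from local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jan\'ak and Rei\ss{} proved central limit theorems for three estimators of the diffusivity in a locally observed stochastic heat equation with multiplicative noise. We give one short, self-contained proof of all three theorems under their original assumptions. The squared measurement is compared with a martingale bracket, so the noise coefficient never has to be frozen inside a stochastic integral. Every estimate on the heat semigroup comes from an energy identity. Stable convergence follows because stochastic exponentials with disjoint supports multiply.
\end{abstract}

\section{Introduction}

Let $X$ solve the stochastic heat equation
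\begin{equation}\label{eq:SPDE}
dX(t)=\theta\Delta X(t)\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=X_0,\qquad X(t)|_{\partial\Lambda}=0,
\end{equation}
for $0<t\le T$ on a bounded open interval $\Lambda$, driven by space-time white noise. The diffusivity $\theta>0$ is to be recovered from averages of $X(t)$ over a window of width $\delta\to0$ around a single point $x_0$.

This observation scheme is due to Altmeyer and Rei\ss{} \cite{AR}, who constructed an asymptotically normal estimator with rate $\delta$ for linear equations with additive noise. Semilinear equations were treated in \cite{ACP} and the white noise Burgers equation in \cite{JP}. For multiplicative noise, Jan\'ak and Rei\ss{} \cite{JR} showed that the estimator keeps its rate and has a mixed normal limit. They also introduced two weighted versions with smaller variance, one of which allows $\sigma$ to vanish. These three limit theorems are our subject.

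The only proof known to us is the one in \cite{JR}. It has three main components, and we replace each of them by a more elementary argument.

First, \cite{JR} imports from \cite{AR} bounds for rescaled heat semigroups on growing domains and interpolates between them. We need only the mass and one moment of the measure whose density is the squared convolution kernel. Both follow by integration by parts on $\Lambda$ (Lemma \ref{lem:energy}).

Second, the weighted integrals of the squared measurement are handled in \cite[Proposition 5.7]{JR} by seven successive approximations. These shift the weight into the past and freeze $\sigma(X)$ in space and time until a Gaussian integral remains. We leave the stochastic integral as it is and subtract its bracket from its square. By It\^o's formula the difference averages out over short time intervals (Lemma \ref{lem:N}). The bracket is an ordinary integral of $\sigma^2(X)$ against an approximate identity.

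Third, stable convergence is obtained in \cite[Section 6]{JR} by proving a martingale representation theorem for cylindrical Brownian motion and then applying the general limit theorem \cite[Theorem IX.7.3]{JS}. We compute the characteristic function directly and need neither result.

From \cite{JR} we keep the error decomposition, the simultaneous treatment of the weights, and the insight that shrinking supports make the limiting Gaussian variable independent. Our tools are classical as well. Concentration of a squared kernel is a standard device for power variations, see \cite{BCP,P} and, for the heat equation, \cite{C}. The covariance bound in Lemma \ref{lem:N} is a mixingale argument in the sense of McLeish \cite{M75}. Proving stable convergence through weak convergence of a complex exponential martingale goes back to \cite{M74,AE}, see also \cite[Section 3.2]{HH}. Related criteria for adapted stochastic integrals are given in \cite{PT}.

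Section \ref{sec:model} fixes the setting and Section \ref{sec:main} states the results. They are proved in Section \ref{sec:proofs}, except for the stable limit theorem, which does not involve the equation and is proved in Section \ref{sec:stable}.

\section{The model}\label{sec:model}

\subsection{Notation}

The norm and scalar product of $L^2(\Lambda)$ are $\norm{\cdot}$ and $\scapro{\cdot}{\cdot}$. For the kernel $K$ below and its derivative, $\norm{\cdot}$ is the norm of $L^2(\R)$. Primes denote spatial derivatives, and $\norm{\xi}_2=(\E\xi^2)^{1/2}$ for a random variable $\xi$. An inequality with $\lesssim$ holds for all small $\delta$, up to a constant depending neither on $\delta$ nor on the time variables.

Stable convergence $\xi_\delta\stably\xi$, with $\xi$ defined on an extension of $(\Omega,\F,\PP)$, means that $\E[\zeta e^{i\lambda\xi_\delta}]\to\E[\zeta e^{i\lambda\xi}]$ for all $\lambda\in\R$ and all bounded $\F$-measurable $\zeta$. It holds \emph{on an event} $G$ if it holds after multiplying both sides by $\mathbf 1_G$. We use the stable form of Slutsky's lemma \cite{AE}: if $\xi_\delta\stably\xi$ and $\eta_\delta\inP\eta$, then $\xi_\delta\eta_\delta\stably\xi\eta$. The letter $Z$ always denotes an $N(0,1)$ variable independent of $\F$.

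\subsection{The stochastic heat equation}

Let $W$ be a cylindrical Brownian motion in $L^2(\Lambda)$ on $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{0\le t\le T}$. Let $X_0\in C(\bar\Lambda)$ be deterministic and abbreviate $\rho(t,x)=\sigma(X(t,x))$.

\begin{assumption}{(S)}\label{ass:S}
$\sigma\in C(\R;[0,\infty))$.
\end{assumption}

\begin{assumption}{(X)}\label{ass:X}
The field $X$ is adapted and almost surely continuous on $[0,T]\times\bar\Lambda$. For every $z\in H^1_0(\Lambda)\cap H^2(\Lambda)$ and $t\in[0,T]$, almost surely
\begin{equation}\label{eq:weak}
\scapro{X(t)}{z}=\scapro{X_0}{z}+\theta\int_0^t\scapro{X(s)}{\Delta z}\,ds+\int_0^t\scapro{\rho(s)z}{dW(s)}.
\end{equation}
\end{assumption}

In particular $\max\rho<\infty$ almost surely. Let $S(t)$ be the semigroup generated by $\theta\Delta$ with Dirichlet boundary conditions. For $z\in L^2(\Lambda)$ and $t\in[0,T]$ we have almost surely
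\begin{equation}\label{eq:mild}
\scapro{X(t)}{z}=\scapro{X_0}{S(t)z}+\int_0^t\scapro{\rho(s)S(t-s)z}{dW(s)}.
\end{equation}
Indeed, for an eigenfunction $z$ of $\Delta$ this is the solution of the scalar linear equation \eqref{eq:weak}, and both sides are linear in $z$ and continuous in probability.

\subsection{The observation scheme}

Fix $x_0\in\Lambda$ and a non-zero kernel $K\in H^2(\R)$ with compact support in $\Lambda-x_0$. For $\delta\in(0,1)$ put $K_\delta(x)=\delta^{-1/2}K((x-x_0)/\delta)$, so that $K_\delta\in H_0^1(\Lambda)\cap H^2(\Lambda)$ and $\norm{K_\delta}=\norm K$. The data are
\[
X_\delta(t)=\scapro{X(t)}{K_\delta},\qquad X^\Delta_\delta(t)=\scapro{X(t)}{\Delta K_\delta},\qquad 0\le t\le T.
\]
By \eqref{eq:weak},
\begin{equation}\label{eq:dX}
dX_\delta(t)=\theta X_\delta^\Delta(t)\,dt+\scapro{\rho(t)K_\delta}{dW(t)}.
\end{equation}
We set
\begin{equation}\label{eq:q}
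q_\delta(t)=\norm{\rho(t)K_\delta}^2,\qquad q(t)=\norm K^2\rho(t,x_0)^2,\qquad c=\frac{\norm{K'}^2}{2\theta\norm K^2}.
\end{equation}
The process $q_\delta$ is observable, being the derivative of the bracket of $X_\delta$.

\section{Estimation methods and main results}\label{sec:main}

\subsection{The estimators and their error decomposition}

\begin{definition}[\cite{AR,JR}]
For a weight function $w_\delta$ let
\[
\theta_\delta=\frac{\int_0^Tw_\delta(q_\delta(t))X_\delta^\Delta(t)\,dX_\delta(t)}{\int_0^Tw_\delta(q_\delta(t))X_\delta^\Delta(t)^2\,dt},
\]
with an arbitrary value if the denominator is zero. We consider three weights:
\begin{itemize}
\item $w_\delta(y)=1$ gives the additive noise estimator (ANE) $\hat\theta_\delta$;
\item $w_\delta(y)=1/y$ gives the multiplicative noise estimator (MNE) $\tilde\theta_\delta$;
\item $w_\delta(y)=1/(y+\eps_\delta^2)$ with $\eps_\delta>0$ gives the stabilised multiplicative noise estimator (SMNE) $\theta^\star_\delta$.
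\end{itemize}
\end{definition}

Put $U_\delta=\delta X_\delta^\Delta$ and $Y_\delta(t)=w_\delta(q_\delta(t))U_\delta(t)\rho(t)K_\delta$, and let
\begin{equation}\label{eq:MIJ}
\begin{gathered}
M_\delta=\int_0^T\scapro{Y_\delta(t)}{dW(t)},\qquad J_\delta=\int_0^Tw_\delta(q_\delta)U_\delta^2\,dt,\\
I_\delta=\int_0^T\norm{Y_\delta(t)}^2\,dt=\int_0^Tq_\delta\,w_\delta(q_\delta)^2U_\delta^2\,dt.
\end{gathered}
\end{equation}
Inserting \eqref{eq:dX} into the definition gives
\begin{equation}\label{eq:error}
\delta^{-1}(\theta_\delta-\theta)=M_\delta/J_\delta\qquad\text{on }\{J_\delta>0\}.
\end{equation}
The following version of \cite[Proposition 3.2]{JR}, proved in Section \ref{sec:stable}, reduces the problem to finding the limits of $I_\delta$ and $J_\delta$.

\begin{proposition}\label{prop:stable}
Let $Y_\delta$ be any progressively measurable $L^2(\Lambda)$-valued processes with $I_\delta=\int_0^T\norm{Y_\delta(t)}^2dt<\infty$ almost surely. Suppose that every $Y_\delta(t)$ vanishes outside the support of $K_\delta$ and that $I_\delta\inP I$ for a finite random variable $I$. Then
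\[
M_\delta=\int_0^T\scapro{Y_\delta(t)}{dW(t)}\stably I^{1/2}Z.
\]
\end{proposition}

\subsection{The central limit theorems}

As in \cite{JR}, the SMNE requires quantitative continuity.

\begin{assumption}{(S')}\label{ass:S'}
There are $\beta_\sigma\in(0,1]$ and $C>0$ with $|\sigma(y)-\sigma(z)|\le C|y-z|^{\beta_\sigma}$ for all $y,z\in\R$.
\end{assumption}

\begin{assumption}{(X')}\label{ass:X'}
There are $\beta_t,\beta_x\in(0,1]$ and $C>0$ with $\norm{X(t,x)-X(s,y)}_2\le C(|t-s|^{\beta_t}+|x-y|^{\beta_x})$ for all $s,t\in[0,T]$ and $x,y\in\Lambda$.
\end{assumption}

\begin{theorem}[Jan\'ak and Rei\ss]\label{thm:main}
Under Assumptions \ref{ass:S} and \ref{ass:X} the following holds as $\delta\to0$.
\begin{itemize}
\item[(i)] On the event $G=\{\int_0^T\sigma^2(X(t,x_0))\,dt>0\}$,
\[
\delta^{-1}(\hat\theta_\delta-\theta)\stably\frac{(2\theta)^{1/2}\norm K}{\norm{K'}}\cdot\frac{\big(\int_0^T\sigma^4(X(t,x_0))\,dt\big)^{1/2}}{\int_0^T\sigma^2(X(t,x_0))\,dt}\cdot Z.
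\]
\item[(ii)] If $\underline\sigma=\inf\sigma>0$, then on $G=\Omega$,
\[
\delta^{-1}(\tilde\theta_\delta-\theta)\stably\frac{(2\theta)^{1/2}\norm K}{T^{1/2}\norm{K'}}\cdot Z.
\]
\item[(iii)] Let Assumptions \ref{ass:S'} and \ref{ass:X'} hold, put $\gamma=\beta_\sigma\min(\beta_t,\beta_x/2)$, and suppose that $\eps_\delta\to0$ and $\eps_\delta^{-4}\delta^\gamma\to0$. Let $T^\star=\int_0^T\mathbf 1(\sigma(X(t,x_0))\ne0)\,dt$. Then on $G=\{T^\star>0\}$,
\[
\delta^{-1}(\theta^\star_\delta-\theta)\stably\frac{(2\theta)^{1/2}\norm K}{(T^\star)^{1/2}\norm{K'}}\cdot Z.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:proofmain}.
\end{proof}

\begin{remark}
The three parts contain Theorems 3.3, 3.5 and 3.8 of \cite{JR}. There the solution is also assumed to be unique, part (ii) is stated as convergence in distribution, and part (iii) is stated under the stronger requirement that $\eps_\delta^{-1}\delta^\eta\to0$ for every $\eta>0$.
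\end{remark}

\subsection{Confidence intervals}

The confidence intervals of \cite[Corollary 3.10]{JR} come out of the same proof.

\begin{corollary}\label{cor:CI}
In each case of Theorem \ref{thm:main} with $\PP(G)>0$, and for every $z>0$,
\[
\PP\big(|\theta_\delta-\theta|\le z\,\delta I_\delta^{1/2}/J_\delta\;\big|\;G\big)\to\PP(|Z|\le z).
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

Put $g_\delta(r)=\delta S(r)\Delta K_\delta$ for $r\ge0$. By \eqref{eq:mild}, $U_\delta=D_\delta+V_\delta$, where
\begin{equation}\label{eq:DV}
D_\delta(t)=\scapro{X_0}{g_\delta(t)},\qquad V_\delta(t)=\int_0^t\scapro{\rho(s)g_\delta(t-s)}{dW(s)}.
\end{equation}

\subsection{An energy estimate}

Consider the measure $\mu_\delta(dr,dx)=g_\delta(r,x)^2\,dr\,dx$ on $[0,\infty)\times\Lambda$. It has constant mass and concentrates at $(0,x_0)$.

\begin{lemma}\label{lem:energy}
We have
\[
\int d\mu_\delta=c\norm K^2,\qquad \int\big(r+(x-x_0)^2\big)\,d\mu_\delta\lesssim\delta^2,\qquad \int_0^TD_\delta(t)^2\,dt\lesssim\delta.
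\]
\end{lemma}

\begin{proof}
Let $u(r)=\delta S(r)K_\delta$ and $g=g_\delta$, so that $u''=g$ and $\partial_ru=\theta g$. The sine series of $u$ shows that $u$ is smooth on $(0,\infty)\times\bar\Lambda$, with $u=g=0$ on $\partial\Lambda$, and that $r\mapsto u(r)\in H^2(\Lambda)$ is continuous on $[0,\infty)$ and decays exponentially. For a polynomial $p(r,x)$, integration by parts gives
\[
\frac{d}{dr}\int_\Lambda p\,(u')^2\,dx=\int_\Lambda\big(\partial_rp\,(u')^2-2\theta p'u'g-2\theta pg^2\big)\,dx,
\]
and therefore
\begin{equation}\label{eq:energy}
2\theta\int p\,d\mu_\delta=\int_\R p(0,x_0+\delta y)K'(y)^2\,dy+\int_0^\infty\!\!\int_\Lambda\big(\partial_rp\,(u')^2-2\theta p'u'g\big)\,dx\,dr.
\end{equation}
The choice $p=1$ proves the first claim. For $p=r+(x-x_0)^2$ we have $|2p'u'g|\le pg^2+4(u')^2$, so \eqref{eq:energy} yields
\[
\theta\int p\,d\mu_\delta\le\delta^2\int_\R y^2K'(y)^2\,dy+(1+4\theta)\int_0^\infty\norm{u'(r)}^2\,dr.
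\]
The last integral equals $\delta^2\norm K^2/(2\theta)$ because $\frac d{dr}\norm u^2=-2\theta\norm{u'}^2$. This proves the second claim. Finally, by the Cauchy--Schwarz inequality in $x$,
\[
\int_0^TD_\delta(t)^2\,dt\le\norm{X_0}_\infty^2\int_\R\frac{dx}{\delta^2+(x-x_0)^2}\int\big(\delta^2+(x-x_0)^2\big)\,d\mu_\delta\lesssim\delta^{-1}\delta^2.\qedhere
\]
\end{proof}

\subsection{Comparison of the square with the bracket}\label{sec:bracket}

In this subsection and the next, $\rho$ is \emph{any} adapted continuous field on $[0,T]\times\bar\Lambda$ with $0\le\rho\le R$ for a constant $R$, on which implicit constants may depend. The processes $q_\delta$, $q$ and $U_\delta=D_\delta+V_\delta$ are defined from $\rho$ by \eqref{eq:q} and \eqref{eq:DV}. Since translations are continuous in $L^2$, the process $V_\delta$ is continuous in quadratic mean, and we take a jointly measurable version.

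For fixed $t$, the variable $V_\delta(t)$ is the terminal value of the martingale
\[
m_t(s)=\int_0^s\scapro{\rho(v)g_\delta(t-v)}{dW(v)},\qquad 0\le s\le t,
\]
whose terminal bracket is
\begin{equation}\label{eq:Q}
Q_\delta(t)=\int_{\{r\le t\}}\rho(t-r,x)^2\,\mu_\delta(dr,dx)\le R^2c\norm K^2.
\end{equation}

\begin{lemma}\label{lem:N}
The process $N_\delta=V_\delta^2-Q_\delta$ satisfies $\norm{N_\delta(t)}_2\lesssim1$ and
\[
\Big\lVert\int_a^bN_\delta(t)\,dt\Big\rVert_2\lesssim\delta\,(b-a)^{1/2},\qquad 0\le a\le b\le T.
\]
\end{lemma}

\begin{proof}
It\^o's formula gives $N_\delta(t)=2\int_0^tm_t(v)\,dm_t(v)$. Let $\tau(h)=\mu_\delta(r\ge h)$. For $v\le s\le t$ we have $\E m_t(v)^2\le R^2\tau(t-s)$, and hence
\[
\E\Big(\int_0^sm_t(v)\,dm_t(v)\Big)^2\le R^2\int_0^s\E m_t(v)^2\,\norm{g_\delta(t-v)}^2\,dv\le R^4\tau(t-s)^2.
\]
This integral is thus a square-integrable martingale in $s$, and
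\[
\norm{\E[N_\delta(t)\,|\,\F_s]}_2\le2R^2\tau(t-s).
\]
Taking $s=t$ gives the first claim. Since $N_\delta(s)$ is $\F_s$-measurable, it also follows that $|\E[N_\delta(s)N_\delta(t)]|\lesssim\tau(t-s)$. Consequently, by Lemma \ref{lem:energy},
\[
\E\Big(\int_a^bN_\delta(t)\,dt\Big)^2\lesssim(b-a)\int_0^\infty\tau(h)\,dh=(b-a)\int r\,d\mu_\delta\lesssim(b-a)\delta^2.\qedhere
\]
\end{proof}

\subsection{Asymptotics of weighted quadratic functionals}

The regularity of $\rho$ enters only through
\[
\omega_\delta=\delta^{1/2}+\sup\big\{\norm{\rho(s,x)-\rho(t,x_0)}_2:\ |s-t|\le\delta,\ |x-x_0|\le\delta^{1/2}\big\}.
\]
The paths of $\rho$ are uniformly continuous and bounded by $R$, so $\omega_\delta\to0$ by dominated convergence.

\begin{proposition}\label{prop:LLN}
Let $\phi:[0,R^2\norm K^2]\to[-L,L]$ be Lipschitz with constant $L$. Then, uniformly in $\phi$ and $L$,
\[
\E\Big|\int_0^T\phi(q_\delta)U_\delta^2\,dt-c\int_0^T\phi(q)\,q\,dt\Big|\lesssim L\,\omega_\delta.
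\]
\end{proposition}

\begin{proof}
Write $U_\delta^2=cq+N_\delta+\Gamma_\delta$ with $\Gamma_\delta=D_\delta(D_\delta+2V_\delta)+(Q_\delta-cq)$. We first show that
\begin{equation}\label{eq:Gamma}
\E\int_0^T|\Gamma_\delta(t)|\,dt\lesssim\omega_\delta.
\end{equation}
The first summand of $\Gamma_\delta$ contributes $O(\delta^{1/2})$ by the Cauchy--Schwarz inequality, because $\int_0^TD_\delta^2\,dt\lesssim\delta$ and $\E V_\delta(t)^2=\E Q_\delta(t)\lesssim1$. The second summand is bounded, so the times $t<\delta$ contribute $O(\delta)$. For $t\ge\delta$ compare \eqref{eq:Q} with $cq(t)=\int\rho(t,x_0)^2\,d\mu_\delta$. On the set $\{r+(x-x_0)^2\le\delta\}$ the two integrands differ by at most $2R\omega_\delta$ in $L^1(\PP)$. Its complement has $\mu_\delta$-measure $O(\delta)$ by Lemma \ref{lem:energy} and Markov's inequality. Hence $\E|Q_\delta(t)-cq(t)|\lesssim\omega_\delta$, which proves \eqref{eq:Gamma}.

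For small $\delta$ the support of $K_\delta$ lies within distance $\delta^{1/2}$ of $x_0$. For $|t-s|\le\delta$, Minkowski's inequality then gives
\begin{equation}\label{eq:qq}
\norm{q_\delta(t)-q(s)}_2\le\int_\Lambda\norm{\rho(t,x)^2-\rho(s,x_0)^2}_2\,K_\delta(x)^2\,dx\lesssim\omega_\delta.
\end{equation}

Now let $\bar q(t)=q(\delta\lfloor t/\delta\rfloor)$ and decompose
\begin{align*}
\phi(q_\delta)U_\delta^2-c\,\phi(q)q&=\phi(q_\delta)\Gamma_\delta+cq\big(\phi(q_\delta)-\phi(q)\big)\\
&\quad+\big(\phi(q_\delta)-\phi(\bar q)\big)N_\delta+\phi(\bar q)N_\delta.
\end{align*}
By \eqref{eq:Gamma}, \eqref{eq:qq} and $\norm{N_\delta(t)}_2\lesssim1$, the first three terms are $O(L\omega_\delta)$ in $L^1(dt\otimes\PP)$. In the last term, $\phi(\bar q)$ is bounded by $L$ and constant in time on each of the $O(\delta^{-1})$ intervals $B_k=[k\delta,(k+1)\delta)\cap[0,T]$. Lemma \ref{lem:N} therefore gives
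\[
\E\Big|\int_0^T\phi(\bar q)N_\delta\,dt\Big|\le L\sum_k\E\Big|\int_{B_k}N_\delta\,dt\Big|\lesssim L\,\delta^{-1}\delta^{3/2}\le L\,\omega_\delta.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:CI}]
We return to $\rho=\sigma(X)$. In case (ii) we have $q_\delta,q\ge\underline\sigma^2\norm K^2$, so we may take $w_\delta(y)=1/\max(y,\underline\sigma^2\norm K^2)$. Let $\phi_\delta(y)$ be either $w_\delta(y)$ or $y\,w_\delta(y)^2$. We claim that
\begin{equation}\label{eq:claim}
\int_0^T\phi_\delta(q_\delta)U_\delta^2\,dt-c\int_0^T\phi_\delta(q)\,q\,dt\inP0.
\end{equation}
Replace $\rho$ by $\min(\rho,R)$ in \eqref{eq:q} and \eqref{eq:DV}. By the locality of stochastic integrals and Fubini's theorem, the left-hand side of \eqref{eq:claim} is almost surely unchanged on the event $\{\max\rho\le R\}$, whose probability tends to one as $R\to\infty$. It thus suffices to prove \eqref{eq:claim} for each truncated field, and there Proposition \ref{prop:LLN} applies.

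In cases (i) and (ii), $\phi_\delta$ is a Lipschitz function that does not depend on $\delta$, and $\omega_\delta\to0$. In case (iii), both choices of $\phi_\delta$ satisfy $|\phi_\delta|\le\eps_\delta^{-2}$ and $|d\phi_\delta/dy|\le\eps_\delta^{-4}$ on $[0,\infty)$. Moreover, Assumption \ref{ass:S'} and Jensen's inequality give
\[
\norm{\rho(s,x)-\rho(t,x_0)}_2\le C\norm{X(s,x)-X(t,x_0)}_2^{\beta_\sigma},
\]
and truncation does not increase the left-hand side. Since $\gamma\le1/2$, Assumption \ref{ass:X'} yields $\omega_\delta\lesssim\delta^\gamma$. The bound of Proposition \ref{prop:LLN} is then $O(\eps_\delta^{-4}\delta^\gamma)=o(1)$. This proves \eqref{eq:claim} in all three cases.

For every $t$ we have $q(t)w_\delta(q(t))\to a(t)$, where
\[
a=q\ \text{ in case (i)},\qquad a=1\ \text{ in case (ii)},\qquad a=\mathbf 1(q>0)\ \text{ in case (iii)},
\]
and $0\le q\,w_\delta(q)\le a$. By \eqref{eq:MIJ}, \eqref{eq:claim} and pathwise dominated convergence,
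\[
J_\delta\inP J=c\int_0^Ta(t)\,dt,\qquad I_\delta\inP I=c\int_0^Ta(t)^2\,dt.
\]
In each case $G=\{J>0\}=\{I>0\}$, and in particular $\PP(G\cap\{J_\delta=0\})\to0$. Proposition \ref{prop:stable}, the decomposition \eqref{eq:error} and Slutsky's lemma now show that, on $G$,
\[
\delta^{-1}(\theta_\delta-\theta)\stably\frac{I^{1/2}}{J}\,Z=c^{-1/2}\,\frac{\big(\int_0^Ta(t)^2\,dt\big)^{1/2}}{\int_0^Ta(t)\,dt}\,Z.
\]
Inserting $c$ and $a$ gives (i)--(iii). In the same way $M_\delta/I_\delta^{1/2}\stably Z$ on $G$, which gives Corollary \ref{cor:CI}.
\end{proof}

\section{A stable limit theorem for integrands with shrinking support}\label{sec:stable}

For a progressively measurable $L^2(\Lambda)$-valued process $Y$ such that $\int_0^T\norm{Y(t)}^2dt$ is bounded by a constant, put
\[
\mathcal E(Y)=\exp\Big(i\int_0^T\scapro{Y(t)}{dW(t)}+\frac12\int_0^T\norm{Y(t)}^2\,dt\Big).
\]
By It\^o's formula this is the terminal value of a bounded martingale starting at one, so $\E\,\mathcal E(Y)=1$.

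Let $\mathcal H_0$ be the space of deterministic $f\in L^2([0,T]\times\Lambda)$ that vanish on $[0,T]\times O$ for some neighbourhood $O$ of $x_0$.

\begin{lemma}\label{lem:total}
The variables $\mathcal E(f)$, $f\in\mathcal H_0$, span a dense subspace of the complex space $L^2(\Omega,\F_T,\PP)$.
\end{lemma}

\begin{proof}
This is the usual argument for Wiener exponentials. Being a dense subspace, $\mathcal H_0$ contains an orthonormal basis $(f_k)$ of $L^2([0,T]\times\Lambda)$. The variables $\xi_k=\int_0^T\scapro{f_k(t)}{dW(t)}$ generate $\F_T$ up to null sets. If $\zeta\in L^2(\Omega,\F_T,\PP)$ is orthogonal to all $\mathcal E(f)$, then $\E[\zeta\exp(i\sum_{k\le n}\lambda_k\xi_k)]=0$ for all $n$ and all real $\lambda_k$. Uniqueness of Fourier transforms gives $\E[\zeta\,|\,\xi_1,\dots,\xi_n]=0$, and martingale convergence gives $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
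Fix $\lambda\in\R$ and assume first that $I_\delta\le n$ for all $\delta$ and some constant $n$. For $f\in\mathcal H_0$ and small $\delta$, the supports of $f$ and $Y_\delta$ are disjoint. Hence $\mathcal E(f)\,\mathcal E(\lambda Y_\delta)=\mathcal E(f+\lambda Y_\delta)$, and this variable has mean $1=\E\,\mathcal E(f)$. Thus
\begin{equation}\label{eq:weakconv}
\E[\zeta\,\mathcal E(\lambda Y_\delta)]\to\E\zeta
\end{equation}
holds for $\zeta=\mathcal E(f)$. Since $|\mathcal E(\lambda Y_\delta)|\le e^{\lambda^2n/2}$, Lemma \ref{lem:total} extends \eqref{eq:weakconv} to all $\zeta\in L^2(\Omega,\F_T,\PP)$, and conditioning on $\F_T$ extends it to all square-integrable $\zeta$. For bounded $\zeta$ we use $I_\delta\inP I$ and then \eqref{eq:weakconv} to obtain
\begin{align*}
\E[\zeta e^{i\lambda M_\delta}]&=\E\big[\zeta e^{-\lambda^2I_\delta/2}\mathcal E(\lambda Y_\delta)\big]
=\E\big[\zeta e^{-\lambda^2I/2}\mathcal E(\lambda Y_\delta)\big]+o(1)\\
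&\to\E\big[\zeta e^{-\lambda^2I/2}\big]=\E\big[\zeta e^{i\lambda I^{1/2}Z}\big].
\end{align*}

In general, apply this to $Y_\delta(t)\mathbf 1(\int_0^t\norm{Y_\delta(s)}^2ds<n)$. Its stochastic integral has terminal bracket $\min(I_\delta,n)\inP\min(I,n)$ and equals $M_\delta$ on $\{I_\delta<n\}$. Because $\limsup_{\delta\to0}\PP(I_\delta\ge n)\le\PP(I\ge n)$, we get
\[
\limsup_{\delta\to0}\big|\E[\zeta e^{i\lambda M_\delta}]-\E[\zeta e^{-\lambda^2I/2}]\big|\le3\norm\zeta_\infty\,\PP(I\ge n).
\]
The right-hand side tends to zero as $n\to\infty$.
\end{proof}

\end{document}
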